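\documentclass{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\id{\mathrm{id}}

\begin{document}

\title{Dimension quotients and unitriangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartholdi and Mikhailov used homotopy groups of spheres to show that the subgroups of dimension quotients include all abelian groups of bounded exponent. We give a short, elementary proof of their theorem. An element of order $d$ is obtained from the factor $d$ in the Dynkin--Specht--Wever identity, read in the corner of a unitriangular matrix of size $d+1$.

The argument applies equally to Lie rings, and shows that their dimension quotients may contain $\Z/p^2\Z$. This answers a question of the same authors.
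\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
There are two natural ways of measuring how deep an element lies in a group $G$. One counts commutators, and leads to the lower central series $\gamma_n(G)$. The other counts factors from the augmentation ideal $\varpi$ of the group ring $\Z G$, and leads to the \emph{dimension subgroups} $\delta_n(G)\coloneqq G\cap(1+\varpi^n)$. The inclusion $\gamma_n(G)\le\delta_n(G)$ always holds, and the \emph{dimension quotient} $\delta_n(G)/\gamma_n(G)$ records the difference between the two measures.

This quotient is abelian~\cite{GK} and has bounded exponent~\cite{Sjogren}. Bartholdi and Mikhailov discovered that its subgroups obey no further restriction, and our purpose is to give a simple proof of that fact.

\begin{mainthm}[Bartholdi--Mikhailov~{\cite[Theorem~A]{BM}}]\label{thm:main}
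Let $H$ be an abelian group of bounded exponent. Then $H$ embeds in $\delta_n(G)/\gamma_n(G)$ for some group $G$ and some integer $n$.
\end{mainthm}

The proof uses only basic commutator calculus and Pr\"ufer's decomposition of $H$ into cyclic groups. It shows that every sufficiently large $n$ will do, and that $G$ may be taken finite if $H$ is finite.

\subsection{Earlier work on the dimension problem}
Free groups have trivial dimension quotients, by the work of Magnus and Witt~\cite{Magnus,Witt}, and the same was long expected of all groups. Rips~\cite{Rips} then found an element of order $2$ in a quotient $\delta_4/\gamma_4$. No odd torsion was known before~\cite{BM}; indeed there was a published claim that none exists. See~\cite{BM,MP} for this history.

The proof in~\cite{BM} embeds the torsion of the homotopy groups of $S^2\vee S^2$ in dimension quotients. It relies on Wu's combinatorial formula for these groups, on the Bott--Samelson theorem, on Curtis's connectivity theorem, and on theorems of Serre and Hilton. The elements of large order are supplied by Gray's theorem on homotopy groups of spheres. We know of no other proof of Theorem~\ref{thm:main}; the recent article~\cite{IMP} also refers to this topological construction for higher torsion.

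None of these results is used below. Since the torsion of a homotopy group of a sphere is finite, Theorem~\ref{thm:main} embeds it in a dimension quotient as an abstract group. We do not recover the particular embedding that~\cite{BM} derives from Wu's formula, nor the examples of small degree given there.

\subsection{Lie rings}
For a Lie ring $A$, one sets $\delta_n(A)\coloneqq A\cap\varpi^n$, where $\varpi$ is now the augmentation ideal of the enveloping ring $U(A)$; see~\cite{BP}. Elements of every prime order in $\delta_n(A)/\gamma_n(A)$ are constructed in~\cite{BM}, and the existence of elements of order $p^2$ is left open in~\cite[\S1.4]{BM}. Our method treats groups and Lie rings alike:

\begin{mainthm}\label{thm:lie}
Let $H$ be an abelian group of bounded exponent. Then $H$ embeds in $\delta_n(A)/\gamma_n(A)$ for some Lie ring $A$ and some integer $n$.
\end{mainthm}

\subsection{Unitriangular matrices: main statement and sketch of proof}
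An integer $d\ge2$ is fixed from now on. Let $T$ be the group of upper unitriangular integer matrices of size $d+1$, and let $E_{i,j}$ denote the matrix units. Theorem~\ref{thm:main} follows at once from its cyclic case, which we prove in the following form.

\begin{thm}\label{thm:cyclic}
For every sufficiently large $n$ there are a positive integer $r$ and a finitely generated group $G\ge T$ such that the matrix
\[z\coloneqq 1+d^rE_{1,d+1}\]
lies in $\delta_n(G)$ and has order exactly $d$ modulo $\gamma_n(G)$.
\end{thm}

We work in a direct power $N$ of $T$, and let $\phi\colon\gamma_d(N)\to\Z$ be the sum of the corner entries. The matrix $1+E_{1,d+1}$ is a commutator of length $d$. In~\S\ref{ss:null} we write its associative expansion as a sum of products of $d$ elements, in such a way that $\phi$ is divisible by $d$ on every commutator formed from the factors of any one product. This is the step that replaces homotopy theory.

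In~\S\ref{ss:embed} we embed $N$ in a group $G$ in which chosen elements of $N$ lie at chosen depths of the lower central series. In~\S\ref{ss:proof} we apply this to powers of the factors above, so that $d^r$ times each product lies in $\varpi^n$. Hence $z\in\delta_n(G)$. The depths are chosen so that $\phi$ is divisible by $d^{r+1}$ on $N\cap\gamma_n(G)$, whereas $\phi(z)=d^r$.

Two of the ideas are borrowed. Trading powers of an integer against depth in the lower central series goes back to Rips; we use it as in~\cite{BM}, where unwanted commutators are likewise excluded by the uniqueness of digit expansions. The group $G$ consists of polynomial sequences in the sense of Lazard and Leibman~\cite{Lazard,Leibman}, extended by the shift. Such extensions are familiar in the theory of nilsequences, see e.g.~\cite{Manners}. We prove what we need about both.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
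\section{Commutators and augmentation ideals}\label{ss:classical}
The material of this section is classical; see~\cite[Chapter~5]{MKS}. In a group we write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and in a ring $[X,Y]=XY-YX$. In both cases $[x_1,\dots,x_d]=[[x_1,\dots,x_{d-1}],x_d]$.

By a \emph{bracket} we mean a formal iterated commutator $\ell$ in symbols $X_1,\dots,X_d$, each occurring exactly once, in any order and with any placement of parentheses. It may be evaluated on elements of a group, giving $\ell(a_1,\dots,a_d)$. It may also be expanded in the free associative ring, giving
\[\ell=\sum_{\sigma\in\Sigma_d}\ell_\sigma X_{\sigma(1)}\cdots X_{\sigma(d)}\qquad(\ell_\sigma\in\Z),\]
where $\Sigma_d$ is the symmetric group. We reserve the letter $\beta$ for $[X_1,\dots,X_d]$, and note that $\beta_\id=1$.

Let $N$ be a group, let $V$ be its abelianization written additively, and let $I$ be the augmentation ideal of $\Z N$. Inside tensors we denote an element of $N$ and its class in $V$ by the same letter. There are well-defined homomorphisms
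\begin{alignat}{2}
V^{\otimes d}&\to\gamma_d(N)/\gamma_{d+1}(N),&\qquad a_1\otimes\dots\otimes a_d&\mapsto\ell(a_1,\dots,a_d),\label{eq:comm}\\
V^{\otimes d}&\to I^d/I^{d+1},&\qquad a_1\otimes\dots\otimes a_d&\mapsto(a_1-1)\cdots(a_d-1),\label{eq:prod}
\end{alignat}
and for every integer $q$ we have
\begin{equation}\label{eq:expand}
\ell(a_1,\dots,a_d)^q-1\equiv q\sum_\sigma\ell_\sigma(a_{\sigma(1)}-1)\cdots(a_{\sigma(d)}-1)\pmod{I^{d+1}}.
\end{equation}
Indeed~\eqref{eq:comm} expresses the bilinearity of commutation on lower central factors, while~\eqref{eq:prod} and~\eqref{eq:expand} follow from the identities
\[xy-1=(x-1)+(y-1)+(x-1)(y-1),\qquad [x,y]-1=x^{-1}y^{-1}\big((x-1)(y-1)-(y-1)(x-1)\big).\]

The torsion in Theorem~\ref{thm:cyclic} comes from one coefficient of the Dynkin--Specht--Wever identity. We include the usual proof of that identity.

\begin{lem}\label{lem:dsw}
Every bracket $\ell$ satisfies $\sum_\sigma\ell_{\sigma^{-1}}\beta_\sigma=d\,\ell_\id$.
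\end{lem}
\begin{proof}
Define a linear map $\theta$ on non-commutative polynomials without constant term by $\theta(X_{i_1}\cdots X_{i_k})=[X_{i_1},\dots,X_{i_k}]$. The set of $v$ such that $\theta(uv)=[\theta(u),v]$ for all $u$ contains the $X_i$, and is closed under commutators by the Jacobi identity. So if $u,v$ are iterated commutators with $\theta(u)=iu$ and $\theta(v)=jv$, then
\[\theta([u,v])=[\theta(u),v]-[\theta(v),u]=(i+j)[u,v].\]
By induction $\theta$ multiplies every iterated commutator by its length. Thus
\[d\,\ell=\theta(\ell)=\sum_{\rho,\sigma}\ell_\rho\beta_\sigma X_{\rho\sigma(1)}\cdots X_{\rho\sigma(d)},\]
and we compare the coefficients of $X_1\cdots X_d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unitriangular groups}\label{ss:null}
The group $T$ is generated by the matrices $x_i\coloneqq1+E_{i,i+1}$ for $i=1,\dots,d$, and we have $\gamma_d(T)=1+\Z E_{1,d+1}$ and $\gamma_{d+1}(T)=1$. Set $m\coloneqq d!$ and consider a direct product
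\[N\coloneqq T_0\times T_1\times\dots\times T_m\]
of copies of $T$, with abelianization $V=V_0\oplus\dots\oplus V_m$. We identify $T$ with $T_0$.

Let $\phi\colon\gamma_d(N)\to\Z$ be the homomorphism that adds the $(1,d+1)$ entries of the $m+1$ components. By~\eqref{eq:comm}, every bracket $\ell$ defines a linear form
\[\phi_\ell\colon V^{\otimes d}\to\Z,\qquad a_1\otimes\dots\otimes a_d\mapsto\phi(\ell(a_1,\dots,a_d)).\]
Call a tensor $\tau\in V^{\otimes d}$ \emph{null} if $d$ divides $\phi_\ell(\tau)$ for every bracket $\ell$, and \emph{pure} if it has the form $a_1\otimes\dots\otimes a_d$. We are interested in the expansion of $[x_1,\dots,x_d]=1+E_{1,d+1}$, namely
\[\omega\coloneqq\sum_\sigma\beta_\sigma\,x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(d)}\in V_0^{\otimes d}.\]

\begin{prop}\label{prop:null}
The tensor $\omega$ is a sum of null pure tensors.
\end{prop}
\begin{proof}
We first show that $\omega$ is null. The natural ring homomorphism from $\Z T$ to matrices kills the $(d+1)$st power of the augmentation ideal, so it turns~\eqref{eq:expand} into an equality. The product of the $d$ matrices $x_i-1$ is $E_{1,d+1}$ if they are taken in increasing order, and is $0$ in any other order. Therefore $\phi_\ell(x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(d)})=\ell_{\sigma^{-1}}$, and Lemma~\ref{lem:dsw} gives
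\begin{equation}\label{eq:null}
\phi_\ell(\omega)=d\,\ell_\id.
\end{equation}

The sums of null pure tensors form a subgroup $W$ of $V^{\otimes d}$, since a sign may be absorbed in the first factor. Let $J\subseteq\{0,\dots,m\}$ and let $v_{j1},\dots,v_{jd}\in V_j$ for $j\in J$. We claim:
\begin{equation}\label{eq:merge}
\text{if }\ \tau=\sum_{j\in J}v_{j1}\otimes\dots\otimes v_{jd}\ \text{ is null, then }\tau\in W.
\end{equation}
To see this, expand the pure tensor $\pi\coloneqq(\sum_jv_{j1})\otimes\dots\otimes(\sum_jv_{jd})$. We obtain $\tau$, plus pure tensors whose factors come from at least two different summands $V_j$. These extra terms are null, because an iterated commutator with entries from different direct factors of $N$ is trivial. Thus $\pi-\tau\in W$. It follows that $\pi$ is null, so $\pi\in W$, and finally $\tau\in W$.

Now write $\omega=\tau_1+\dots+\tau_m$, with one pure tensor $\tau_j\in V_0^{\otimes d}$ for each permutation, and let $\tau_j'$ be the copy of $\tau_j$ in $V_j^{\otimes d}$. Then
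\[\omega=(\tau_1-\tau_1')+\dots+(\tau_m-\tau_m')+(\tau_1'+\dots+\tau_m').\]
Since $\phi_\ell(\tau'_j)=\phi_\ell(\tau_j)$ for all $\ell$, and $\omega$ is null, each expression in parentheses is null. By~\eqref{eq:merge} each belongs to $W$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prescribing the lower central series}\label{ss:embed}
Let a group $N$ be generated by a finite family $(g_\alpha)$, possibly with repetitions, and let a positive integer $w_\alpha$ be given for each $\alpha$. We regard $g_\alpha^{\pm1}$ as a commutator of length $1$ and \emph{weight} $w_\alpha$. If $u$ and $v$ are commutators then so is $[u,v]$, and lengths and weights add. Let $N_n$ be the subgroup generated by the commutators of weight at least $n$.

\begin{prop}\label{prop:embed}
There is a finitely generated group $G\ge N$ such that $g_\alpha\in\gamma_{w_\alpha}(G)$ for all $\alpha$, and $N\cap\gamma_n(G)\le N_n$ for all $n\ge2$.
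\end{prop}
\begin{proof}
In the group of all functions $\Z\to N$ under pointwise multiplication, let $P$ be generated by
\[f_{\alpha,j}\colon t\mapsto g_\alpha^{\binom t{w_\alpha-j}}\qquad(1\le j\le w_\alpha).\]
We identify $N$ with the constant functions, so that $g_\alpha=f_{\alpha,w_\alpha}$ and $N\le P$. Let $s$ be the shift, $f^s(t)=f(t+1)$. With the convention $f_{\alpha,w_\alpha+1}=1$, Pascal's rule reads
\begin{equation}\label{eq:pascal}
f_{\alpha,j}^s=f_{\alpha,j}\,f_{\alpha,j+1}.
\end{equation}
The right-hand sides again generate $P$, so $P^s=P$ and we may set $G\coloneqq P\rtimes\langle s\rangle$. Since $[f_{\alpha,j},s]=f_{\alpha,j+1}$, we have $g_\alpha\in\gamma_{w_\alpha}(G)$.

Give $f_{\alpha,j}$ the weight $j$, and define $P=P_1\ge P_2\ge\cdots$ from these weighted generators as above. The identity $u^f=u[u,f]$ shows that each $P_i$ is normal in $P$. The generators of $P_i$ commute with those of $P_j$ modulo $P_{i+j}$, so $[P_i,P_j]\le P_{i+j}$. Consequently, for $u\in P_i$ and $v\in P_j$, the coset $[u,v]P_{i+j+1}$ depends only on $uP_{i+1}$ and $vP_{j+1}$. By induction on length, starting from~\eqref{eq:pascal}, every commutator $u$ of weight $i$ therefore satisfies $u^s\in uP_{i+1}$.

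Thus $s$ maps each $P_i$ into itself and induces the identity on $P_i/P_{i+1}$. In particular it maps each $P_i\setminus P_{i+1}$ into itself, so $s^{-1}$ also preserves the $P_i$. We obtain $[P_i,G]\le P_{i+1}$ for all $i$. The group $G/P_2$ is central-by-cyclic, hence abelian, and so $\gamma_n(G)\le P_n$ for all $n\ge2$.

Finally, evaluation at $t=0$ is a retraction $P\to N$. It sends $f_{\alpha,j}$ to $g_\alpha$ if $j=w_\alpha$ and to $1$ otherwise, so it maps $P_n$ into $N_n$. Hence $N\cap P_n\le N_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:cyclic}}\label{ss:proof}
We return to the group $N$ of~\S\ref{ss:null}. By Proposition~\ref{prop:null} there is a finite array $(a_{ki})$ of elements of $N$, with $d$ columns, such that
\begin{equation}\label{eq:rows}
\omega=\sum_k a_{k1}\otimes\dots\otimes a_{kd}\quad\text{and every summand is null.}
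\end{equation}

We choose an array $(b_{ki})$ of positive integers of the same shape. Fill its first $d-1$ columns with pairwise distinct powers of $d$, the largest being $M$. Choose $r\ge2dM$, and fill the last column so that every row has sum $r$. This array has the following property:
\begin{itemize}
\item[$(*)$] \emph{If the entries at a list of at most $d$ positions, repetitions allowed, add up to $r$, then the list consists of the $d$ positions of one row.}
\end{itemize}
Indeed $dM<r$, and every entry of the last column exceeds $r/2$, so the list contains exactly one position $(k,d)$ from that column. The remaining entries are at most $d-1$ powers of $d$ with sum $b_{k1}+\dots+b_{k,d-1}$. No carry occurs when they are added in base $d$, so they are $b_{k1},\dots,b_{k,d-1}$.

Choose next $c\ge dr$, and set $n\coloneqq dc+r$. Every sufficiently large $n$ is of this form, since $r$ may be taken in any residue class modulo $d$. We equip $N$ with the following weighted generators:
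\begin{itemize}
\item the elements $g_{ki}\coloneqq a_{ki}^{d^{b_{ki}}}$, with weight $c+b_{ki}$;
\item the members of a finite generating set of $N$, with weight $c$.
\end{itemize}
Each generator thus has the form $a^{d^b}$ and weight $c+b$, with $0\le b\le r$; those of the second kind have $b=0$. Let $G$ be the group given by Proposition~\ref{prop:embed}. We have $z=[x_1,\dots,x_d]^{d^r}$, and multiplying~\eqref{eq:rows} by $d^r$ gives
\begin{equation}\label{eq:key}
d^r\omega=\sum_kg_{k1}\otimes\dots\otimes g_{kd}.
\end{equation}
In each summand the weights add up to $n$.

\subsection*{First claim: \boldmath $z\in\delta_n(G)$}
Let $I$ be the augmentation ideal of $\Z N$. Applying the homomorphism~\eqref{eq:prod} to~\eqref{eq:key}, and using~\eqref{eq:expand} for the left-hand side, we get
\[z-1\equiv\sum_k(g_{k1}-1)\cdots(g_{kd}-1)\pmod{I^{d+1}}.\]
Since $g_{ki}\in\gamma_{c+b_{ki}}(G)$, we have $g_{ki}-1\in\varpi^{c+b_{ki}}$, so every product on the right lies in $\varpi^n$. Since $N\le\gamma_c(G)$ and $c\ge r$, we also have $I^{d+1}\subseteq\varpi^{(d+1)c}\subseteq\varpi^n$.

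\subsection*{Second claim: \boldmath $z^d\in\gamma_n(G)$}
Consider the homomorphism~\eqref{eq:comm} for $\ell=\beta$. It sends $\omega$ to an element of $\gamma_d(T_0)$, whose corner entry is $\phi_\beta(\omega)=d$ by~\eqref{eq:null}. Applying it to~\eqref{eq:key} therefore gives
\[z^d=\prod_k[g_{k1},\dots,g_{kd}]\in\gamma_n(G).\]

\subsection*{Third claim: \boldmath if $z^q\in\gamma_n(G)$ then $d$ divides $q$}
We have $N\cap\gamma_n(G)\le N_n$ and $\phi(z^q)=qd^r$. So it suffices to show that every commutator $u$ of weight at least $n$ lies in $\gamma_d(N)$ and satisfies $d^{r+1}\mid\phi(u)$.

A commutator of length less than $d$ has weight at most $(d-1)(c+r)<dc<n$, and a commutator of length more than $d$ is trivial. We may therefore assume
\[u=\ell\big(a_1^{\pm d^{b_1}},\dots,a_d^{\pm d^{b_d}}\big)\]
for a bracket $\ell$ and generators $a_i^{d^{b_i}}$ of weight $c+b_i$. Then $u\in\gamma_d(N)$ and
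\[\phi(u)=\pm d^{\,b_1+\dots+b_d}\,\phi_\ell(a_1\otimes\dots\otimes a_d),\qquad b_1+\dots+b_d\ge n-dc=r.\]
If the inequality is strict, we are done. If it is an equality, apply $(*)$ to those generators in $u$ that are of the first kind. We find that the $d$ generators are $g_{k1},\dots,g_{kd}$ for some $k$, and after renumbering the symbols of $\ell$ we have $a_i=a_{ki}$ for all $i$. The tensor $a_1\otimes\dots\otimes a_d$ is then null by~\eqref{eq:rows}, which provides the last factor $d$.

\medskip
The three claims prove Theorem~\ref{thm:cyclic}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{ss:main}
Choose $d\ge2$ annihilating $H$. By Pr\"ufer's first theorem (see~\cite[\S4.3]{Robinson}), an abelian group of bounded exponent is a direct sum of cyclic groups. Hence $H$ embeds in $\bigoplus_\Lambda\Z/d\Z$ for some set $\Lambda$.

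Take $n$, $G$ and $z$ from Theorem~\ref{thm:cyclic}, and let $\Gamma$ be the restricted direct product of copies of $G$ indexed by $\Lambda$. The copies $z_\lambda$ of $z$ commute with one another and lie in $\delta_n(\Gamma)$. The inclusions of the factors and the projections onto them show that a finite product $\prod z_\lambda^{q_\lambda}$ lies in $\gamma_n(\Gamma)$ precisely when $d$ divides every $q_\lambda$. Therefore
\[H\hookrightarrow\bigoplus_\Lambda\Z/d\Z\hookrightarrow\delta_n(\Gamma)/\gamma_n(\Gamma),\]
as required.\qed

\medskip
If $H$ is finite, we may take $\Lambda$ finite. Then $\Gamma/\gamma_n(\Gamma)$ is a finitely generated nilpotent group, hence is residually finite (see~\cite[\S5.4]{Robinson}). It thus has a finite quotient $Q$ into which our copy of $H$ injects, and we get $\gamma_n(Q)=1$ and $H\le\delta_n(Q)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
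\section{Proof of Theorem~\ref{thm:lie}}\label{ss:lie}
Now let $T$ be the Lie ring of strictly upper triangular integer matrices of size $d+1$, with $x_i=E_{i,i+1}$. Let $N$ be the direct sum of $m+1$ copies of $T$, let $V=N/[N,N]$, and let $I$ be the augmentation ideal of $U(N)$. Throughout the preceding sections, read $qa$ for $a^q$, and read $a\in U(N)$ for $a-1\in\Z N$. The maps~\eqref{eq:comm} and~\eqref{eq:prod} are well defined, the latter because $[N,N]\subseteq I^2$, and~\eqref{eq:expand} becomes an equality. Proposition~\ref{prop:null} and its proof are unchanged.

Only Proposition~\ref{prop:embed} needs a new proof. As $N$ is torsion-free, it embeds in $N\otimes\Q[t]$. Let $P$ be the Lie subring generated by the elements
\[f_{\alpha,j}\coloneqq g_\alpha\otimes\frac{t^{w_\alpha-j}}{(w_\alpha-j)!}\qquad(1\le j\le w_\alpha),\]
and set $A\coloneqq P\rtimes\Z s$, where $[f,s]$ is the derivative of $f$ with respect to $t$. Then $[f_{\alpha,j},s]=f_{\alpha,j+1}$, with $f_{\alpha,w_\alpha+1}=0$, so $g_\alpha\in\gamma_{w_\alpha}(A)$. Give $f_{\alpha,j}$ the weight $j$, and let $P_i$ be the additive span of the commutators of weight at least $i$. Bilinearity and the Leibniz rule give $[P_i,A]\le P_{i+1}$, whence $\gamma_n(A)\le P_n$ for $n\ge2$. Evaluation at $t=0$ gives $N\cap\gamma_n(A)\le N_n$.

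The three claims of~\S\ref{ss:proof} now show that $z=d^rE_{1,d+1}$ lies in $\delta_n(A)$ and has order $d$ modulo $\gamma_n(A)$. We conclude by taking a direct sum of copies of $A$, as in~\S\ref{ss:main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}
For $d=2$, the group $T$ is the Heisenberg group on $x=x_1$ and $y=x_2$. Here the factors $T_1,\dots,T_m$ can be dispensed with, because
\[\omega=x\otimes y-y\otimes x=(x+y)\otimes(x+y)+(x+2y)\otimes(-x)+y\otimes(-y)\]
is already a sum of null pure tensors: the values of $\phi_\beta$ on them are $0$, $2$ and $0$. Take $r=16$ and $c=32$, and let $(b_{ki})$ have rows $(1,15)$, $(2,14)$ and $(4,12)$. The weighted generators are then
\[\renewcommand\arraystretch{1.4}
\begin{array}{c|cc|cc|cc|cc}
\text{generator}&x&y&(xy)^{2}&(xy)^{2^{15}}&(xy^2)^{2^2}&x^{-2^{14}}&y^{2^4}&y^{-2^{12}}\\\hline
\text{weight}&32&32&33&47&34&46&36&44
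\end{array}\]
and in the resulting group $G$ the element $[x,y]^{2^{16}}$ has order $2$ in $\delta_{80}(G)/\gamma_{80}(G)$. Rips obtains such an element in degree $4$; we have made no attempt to keep $n$ small.

\end{document}
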